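# Forbidden subgraphs for line graphs of Hoffman graphs: a sharp bound, and the full Woo–Neumaier class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi showed, with computer assistance, that the slim $\{H_2,H_3,H_5\}$-line graphs have 38 minimal forbidden subgraphs, each with at most 8 vertices. We replace $H_3,H_5$ by arbitrary Hoffman graphs consisting of one fat vertex and at most $k$ slim neighbours, and prove the sharp bound $2k+2$. We also treat the full Woo–Neumaier family for the eigenvalue $-1-\sqrt2$. Its line graphs have infinitely many minimal forbidden subgraphs, and we determine which subfamilies containing $H_2$ have finitely many. For graphs of minimum degree at least 4, finitely many forbidden subgraphs always suffice, and 4 is best possible. No computer is used.

## 1. Introduction

Subgraphs are always induced, and we identify a vertex set with the subgraph it induces. We write $\vee$ for join and $\sqcup$ for disjoint union. A graph is *co-connected* if its complement is connected. Its *co-components* are the subgraphs induced by the components of the complement.

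A *Hoffman graph* has slim and fat vertices. The fat vertices are pairwise nonadjacent, and each has a slim neighbour. A set of slim vertices *generates* the subgraph formed by it and its fat neighbours. Given a partition of the slim vertices, the Hoffman graph is the *sum* of the subgraphs generated by the parts if the following holds: two slim vertices in different parts have at most one common fat neighbour, and they have one exactly when they are adjacent.

Let $L(\mathcal H)$ be the class of *slim $\mathcal H$-line graphs*, that is, subgraphs without fat vertices of sums of copies of members of $\mathcal H$. A graph is *minimal forbidden* if it is not in $L(\mathcal H)$ but all its proper subgraphs are.

Woo and Neumaier [14] use nine Hoffman graphs. The graphs $H_1$ and $H_2$ have one slim vertex, with one and two fat neighbours respectively. The others are as follows.

| Name | Edges between slim vertices | Neighbourhoods of fat vertices |
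|---|---|---|
| $H_3$ | none | $\{a,b\}$ |
| $H_4$ | $ab$ | $\{a\},\{b\}$ |
| $H_5$ | $ac$ | $\{a,b,c\}$ |
| hook | $bc$ | $\{a,b\},\{c\}$ |
| wedge | $ab,bc,ac$ | $\{a,c\},\{b\}$ |
| rod | $ab,bc$ | $\{a\},\{b\},\{c\}$ |
| square | $ab,bc,cd$ | $\{a,d\},\{b\},\{c\}$ |

The last four are $H_6,\dots,H_9$, in an order that will not matter. Put
$$\mathcal W=L(\{H_1,\dots,H_9\})=L(\{H_2,H_5,H_7,H_9\}).$$
Every graph in $\mathcal W$ has smallest eigenvalue at least $-1-\sqrt2$, and the converse holds for graphs of sufficiently large minimum degree [14].

### Previous results

- Line graphs, $L(\{H_2\})$, have 9 minimal forbidden graphs, each with at most 6 vertices (Beineke [1]).
- Generalized line graphs, $L(\{H_2,H_3\})$, have 31, each with at most 6 vertices (Cvetković–Doob–Simić [3], Rao–Singhi–Vijayan [9]).
- The class $L(\{H_2,H_3,H_5\})$ has 38, each with at most 8 vertices (Taniguchi [13]).

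To my knowledge, the last is the strongest previous result of this kind; see also the survey [7]. Its proof rests on a uniqueness theorem for covers [12]. Furuya, Kubota, Taniguchi and Yoshino [4] extended that uniqueness theorem, subject to a finite check, to families whose members other than $H_2$ have one fat vertex. Those families do not include the Woo–Neumaier family. Jiang and Polyanskii [6] settled the different finiteness question for the class of all graphs with a given eigenvalue bound.

### New results

In Theorem 1, $\mathcal P$ is the class of graphs each of whose co-components is a subgraph of the slim part of a member of $\mathcal H$. A graph *splits* if its components can be divided into two groups, each with union in $\mathcal P$.

**Theorem 1.** Let $k\ge2$ and $H_2\in\mathcal H$. Suppose every other member of $\mathcal H$ consists of one fat vertex and at most $k$ slim vertices, all adjacent to it.

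(a) The minimal forbidden graphs for $L(\mathcal H)$ with more than $k+4$ vertices are exactly the cones $K_1\vee F$ such that $|F|\ge k+4$, $F$ has at least three components, $F$ does not split, and every $F-v$ splits.

(b) Every minimal forbidden graph has at most $2k+2$ vertices.

(c) For every $k$, both $k+4$ and $2k+2$ are best possible.

The bounds 6 and 8 above are instances of $k=2$ and $k=3$.

**Theorem 2.** Let $H_2\in\mathcal H\subseteq\{H_1,\dots,H_9\}$. Then $L(\mathcal H)$ has finitely many minimal forbidden graphs if and only if $\mathcal H\subseteq\{H_1,\dots,H_5\}$. In particular, $\mathcal W$ has infinitely many.

**Theorem 3.** Let $H_2\in\mathcal H\subseteq\{H_1,\dots,H_9\}$. There is an integer $N$ such that a graph of minimum degree at least 4 lies in $L(\mathcal H)$ if and only if all its subgraphs with at most $N$ vertices do. For $\mathcal W$, this is false with 3 in place of 4.

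Theorem 3 rests on a uniqueness theorem for the full Woo–Neumaier family (Theorem 7). The integer $N$ comes from compactness, and we do not compute it. Recovering finiteness from a degree condition has a precedent in intersection graphs of linear hypergraphs [8].

## 2. Bag systems

The following language combines Krausz's clique partitions with the special graphs of [14].

Consider an indexed family of nonempty subsets of $V(G)$, called *bags*. A pair of vertices is *positive* if it is an edge lying in no bag. It is *negative* if it is a non-edge lying in a bag. In either case it is *special*. The family is a *system* if:

- every vertex lies in one bag (it is *single*) or in two bags (it is *double*);
- two bags share at most one vertex;
- no double vertex is in a special pair.

The *pieces* are the components of the graph of special pairs on $V(G)$. The *type* of a piece is the Hoffman graph obtained from it by adding one fat vertex for each bag meeting it. An *$\mathcal H$-system* is a system in which every type is $H_1$, $H_4$, or generated by a set of slim vertices of a member of $\mathcal H$. Such systems restrict to subgraphs.

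**Lemma 4.** Let $H_2\in\mathcal H$, and suppose that in every other member each slim vertex has exactly one fat neighbour. Then $G\in L(\mathcal H)$ if and only if $G$ has an $\mathcal H$-system.

*Proof.* Given a sum containing $G$, take as bags the nonempty sets $N(f)\cap V(G)$ with $f$ fat. By the definition of a sum, this is a system and every piece lies in one summand.

Conversely, take an $\mathcal H$-system. Add each piece of type $H_1$ or $H_4$ as a new bag, which turns its vertices into pieces of type $H_2$. Add a fat vertex for each bag, and use new vertices to enlarge each piece to a member of $\mathcal H$. Finally, join each new slim vertex to the slim vertices of other summands with which it shares a fat neighbour. The result is a sum containing $G$. ∎

## 3. Proof of Theorem 1

Call a system a *cover* if it has no positive pair and every bag lies in $\mathcal P$. By Lemma 4 and its proof, $G\in L(\mathcal H)$ exactly when $G$ has a cover. The class $\mathcal P$ is closed under subgraphs and joins, and its co-connected members have at most $k$ vertices.

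### 3.1. Forcing

A triangle is *odd* if some other vertex, a *witness*, has an odd number of neighbours in it. Otherwise it is *even*. A *diamond* consists of an edge, its *spine*, and two nonadjacent common neighbours of that edge. Every cover obeys three rules.

**(R1)** A bag containing nonadjacent vertices $a,b$ contains all their neighbours.

**(R2)** Every odd triangle lies in a bag. Hence so does every clique with at least four vertices.

**(R3)** Of two triangles with a common edge, at least one lies in a bag.

Rule (R1) holds because $a,b$ are single. If a triangle lies in no bag, its edges lie in three different bags. Any other vertex lies in at most one of these, so it has zero or two neighbours in the triangle. This gives (R2). If neither $xya$ nor $xyb$ lies in a bag, then $a,b$ both lie in the second bag of $x$ and in the second bag of $y$, which is impossible. This gives (R3).

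Say that $T$ *forces* $S\subseteq T$ if every cover of $T$ has a bag containing $S$. Every superset of $T$ then also forces $S$.

**(F1)** Let $xyz$ be an induced path, and let $W$ be complete to $x$ and anticomplete to $y,z$. Then $W\cup\{x,y,z\}$ forces $W\cup\{x\}$.

This is clear if $x$ is single. If $x$ is double, the bag of $xy$ misses $W$, since otherwise it contains $z$ by (R1). So $W$ lies in the other bag of $x$.

**(F2)** Let $W$ be complete to an edge $xx'$. Let $y$ be adjacent to $x$ and anticomplete to $W\cup\{x'\}$. Then $W\cup\{x,x',y\}$ forces $W$.

Indeed, $y$ is a witness for every triangle $xx'w$.

**(F3)** Let $a,b,c$ be pairwise nonadjacent neighbours of $x$. Let $a',b'\notin N[x]$ be neighbours of $a,b$ respectively, possibly equal. Then $\{x,a,b,c,a',b'\}$ forces itself.

Two of $a,b,c$ share a bag with $x$. By (R1), this bag contains $a'$ or $b'$, then all neighbours of $x$, and then both $a'$ and $b'$.

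**(F4)** If nonadjacent $c,d$ are complete to a co-connected triple $X$, then $X\cup\{c,d\}$ forces itself.

If $X$ is independent, use (F3). Otherwise $X$ has exactly one edge $uv$. Both $uvc$ and $uvd$ are odd, so $c,d$ share a bag, and (R1) applies.

We also need a criterion for cones.

**(C)** If $F$ is disconnected, then $K_1\vee F$ has a cover if and only if $F$ splits.

Every triangle through the apex is odd, so each component of $F$ lies in one bag of the apex. Conversely, adding the apex to both groups of a splitting gives a cover.

### 3.2. Modules

A *splitter* of a set $M$ is a vertex outside $M$ with both a neighbour and a non-neighbour in $M$. A *module* is a set with no splitter. It is *proper* if it is not the whole vertex set.

Let $F$ be connected and co-connected, with $|F|\ge2$. Its maximal proper modules partition $V(F)$ (Gallai [5]). A transversal of this partition is connected and co-connected, so it contains an induced $P_4$ (Seinsche [11]). Thus $F$ has an induced $P_4$ lying in no proper module. Adding splitters one at a time gives the following.

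**(M)** $F$ has a connected, co-connected subgraph of every order from 4 to $|F|$.

Now let $G$ be minimal forbidden with $|G|\ge k+5$. It is connected. We have $2K_1\in\mathcal P$, since otherwise $L(\mathcal H)$ is the class of line graphs and $|G|\le6$ by [1].

Call a minimal vertex set outside $\mathcal P$ *bad*. A bad set is co-connected and has between 3 and $k+1$ vertices. Minimality of $G$ gives two principles.

**(A)** No set of at most $k+4$ vertices forces a set outside $\mathcal P$.

**(B)** Let $F$ be $G$ or some $G-x$. Let $C\subseteq V(F)$ be co-connected, with $|C|\ge2$, and contained in no proper module of $F$. Then $C$ is not forced by any $T$ with $|T|\le6$ and $|T\setminus C|\le3$.

To prove (B), add splitters of $C$ in $F$ to both $C$ and $T$, one at a time, until $|C|\ge k+1$. The set $C$ stays co-connected, and it stays forced by (R1). At the end $|T|\le k+4$, contradicting (A).

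### 3.3. The graph $G$ is not co-connected

Suppose it is.

**Step 1: every proper module is a clique.** Suppose a maximal proper module $M$ contains nonadjacent vertices $a,b$. Let $K$ and $R$ be the sets of vertices complete and anticomplete to $M$, respectively. Both are nonempty. No proper module meets both $M$ and $R$.

First, $K$ is a clique. Otherwise let $U\ne\emptyset$ consist of the vertices of $K$ with a non-neighbour in $K$. By maximality, $M\cup U$ is not a module, so some $c\in U$ has a neighbour $z\in R$. Let $d\in K$ be nonadjacent to $c$. By (F3), $\{c,a,b,z,d\}$ forces $\{a,b,z\}$, contradicting (B).

Next, one of the following holds:

- (i) some $y\in R$ has both a neighbour and a non-neighbour in $K$;
- (ii) there is an edge $yz$ in $R$ with $y$ complete and $z$ anticomplete to $K$.

Indeed, if (i) fails, co-connectedness gives a vertex of $R$ anticomplete to $K$, and connectedness then gives (ii). By (F2) or (F1), any bad subset of $M$ would be forced using three further vertices. Hence $M\in\mathcal P$ by (A).

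If $K=\{x,x'\}$, then (ii) is impossible. Otherwise, in a cover of $\{a,b,x,x',y,z\}$, (F1) and (R1) put $a,b,x,x'$ in one bag. That bag contains $y$, since $z$ is a witness for $xx'y$. So $\{a,b,y\}$ is forced, contradicting (B).

Take a cover of $G-a$. The clique $K\cup\{b\}$ lies in a bag $Q$. This is trivial if $|K|=1$, and otherwise follows from (R2), using (i) when $|K|=2$.

Suppose $Q$ contains some $y\in R$, and let $C$ be the co-component of $Q$ containing $b,y$. By (R1), $C$ is a module of $G-a$. Then $C\cup M$ is a module of $G$, so it equals $V(G)$. Thus $C\supseteq K\cup R$. Every vertex of $M$ is a splitter of $K\cup R$, so $C=V(G)\setminus\{a\}$. This contradicts $|C|\le k$.

Therefore $Q\subseteq K\cup M$. Delete $M$ from all other bags and replace $Q$ by $K\cup M\in\mathcal P$. This gives a cover of $G$, a contradiction.

**Step 2: in every diamond exactly one triangle is odd.** Let the triangles be $xya$ and $xyb$. By Step 1, $\{a,b\}$ lies in no proper module. If both triangles were even, $\{a,b\}$ would itself be a module.

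Suppose both are odd, with witnesses $p,q$. If one witness, say $p$, is not a splitter of $\{a,b\}$, then it is a witness for both triangles, so $\{x,y,p,a,b\}$ forces $\{a,b\}$. Otherwise $C=\{a,b,p,q\}$ is co-connected and is forced by $C\cup\{x,y\}$. Both cases contradict (B).

**Step 3: the contradiction.** A claw-free graph with no diamond consisting of two odd triangles is a line graph (van Rooij–Wilf [10]). So $G$ has a claw, say with centre $x$.

Suppose some triangle $xuv$ is even. Every other neighbour of $x$ is then adjacent to exactly one of $u,v$. Those adjacent to $u$ form a clique. Otherwise $xu$ has three pairwise nonadjacent common neighbours, and two of the resulting triangles have the same parity, contradicting Step 2. The same holds for $v$. Thus $N(x)$ is a union of two cliques, which is impossible at the centre of a claw.

So all triangles through $x$ are odd. By Step 2, $N(x)$ has no induced $P_3$, so it is a disjoint union of at least three cliques. The union of those cliques having no neighbour outside $N[x]$ is a proper module. By Step 1 there is at most one such clique. Hence (F3) applies to vertices $a,b,c$ from three different cliques. This contradicts (B) with $C=\{a,b,c\}$.

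### 3.4. The graph $G$ is a cone over a disconnected graph

Since $G\notin\mathcal P$, we can now write $G=Z\vee F$, where $Z$ is nonempty and $F\notin\mathcal P$ is co-connected. Let $W\subseteq F$ be bad.

If $Z$ contains nonadjacent $c,d$, then $W\cup\{c,d\}$ forces $W$ by (F4) and (R1). If $Z$ contains a triangle $Z_0$, then $W\cup Z_0$ forces $W$ by (R2). Both contradict (A), so $Z$ is $K_1$ or $K_2$.

**Suppose $Z$ is an edge $xy$.** For $F'\subseteq F$, the graph $Z\vee F'$ has a cover exactly when $F'\in\mathcal P$ or $F'-z\in\mathcal P$ for some isolated vertex $z$ of $F'$. Necessity follows from (R3) and (R2). For sufficiency in the second case, use the bags $Z\cup(F'-z)$, $\{x,z\}$ and $\{y,z\}$.

We find $F'$ with at most $k+2$ vertices that fails this test, contradicting minimality.

- If $F$ has an isolated vertex $z$, then $F-z$ contains a bad set $W'$. Take $F'=W'\cup\{z\}$. Deleting any isolated vertex of $F'$ leaves a copy of $W'$.
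- If $F$ is connected, use (M) with order $k+2$.
- Otherwise, start with two edges in different components. Repeatedly add a neighbour of the current set, or an edge of a new component. This gives a disconnected $F'$ of order $k+1$ or $k+2$ with no isolated vertex.

Hence $Z=\{x\}$.

**Suppose $F$ is connected.** Choose an induced path $abcd$ lying in no proper module of $F$. The triangles $xab$ and $xcd$ have witnesses $d$ and $a$. If $xbc$ had a witness $e$, then $\{x,e,a,b,c,d\}$ would force $\{a,b,c,d\}$, contradicting (B). So $xbc$ is even, and $V(F)$ is partitioned into
$$B=N_F[b]\setminus\{c\},\qquad B'=N_F[c]\setminus\{b\}.$$

Let $uv$ be an edge with $u\in B$ and $v\in B'$. We claim that every $w\in B\setminus\{u\}$ is adjacent to $u$ and not to $v$. This is clear if $uv=bc$. Otherwise $u\ne b$ and $v\ne c$, and a counterexample $w$ is not $b$. The triple $X=\{c,u,w\}$ is then co-connected. Moreover $X\cup\{b,v\}$ forces itself: use (F4) if $w\sim v$, and (F3) with centre $b$ otherwise.

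Extend $X$ to a co-connected set $X'\subseteq F$ of order $k+1$. We have $b\not\sim v$ and $c\not\sim u$, and every vertex of $F$ is adjacent to $b$ or $c$. So $X'\cup\{b,v\}$ forces $X'$ by (R1). This contradicts (A) and proves the claim.

By symmetry, the edges between $B$ and $B'$ form a matching, and each end is adjacent to the rest of its own part. These edges, together with $B\cup\{x\}$ and $B'\cup\{x\}$, form a system without positive pairs. It is not a cover, so by symmetry we may assume that $B$ contains a bad set $W'$. Every vertex of $W'$ has a non-neighbour in $B$. Hence $b\notin W'$ and $W'$ is anticomplete to $d$. By (F2), $W'\cup\{x,b,d\}$ forces $W'$, contradicting (A).

### 3.5. Completion of the proof

We have shown that $G=K_1\vee F$ with $F$ disconnected. By (C), $F$ does not split, but every proper disconnected subgraph of $F$ does.

Suppose a component $F_1$ is not in $\mathcal P$. It has a connected subgraph outside $\mathcal P$ of order at most $k+2$. If $F_1$ is co-connected, take $F_1$ itself or use (M). Otherwise take a bad set and a vertex of another co-component. Adding a vertex of another component of $F$ gives a non-splitting graph of order at most $k+3<|F|$, a contradiction.

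So all components of $F$ lie in $\mathcal P$, and there are at least three. Thus $G$ has the form in (a). Conversely, the cones in (a) are minimal forbidden by (C). Here $F$ itself has a cover, because each of its components lies in $\mathcal P$. This proves (a).

For (b), since $k+4\le2k+2$, it suffices to treat these cones. Suppose a component $F_1$ has at least $k$ vertices. Take a connected $k$-set $A\subseteq F_1$. Since $F$ does not split, there is a bad set $W\subseteq F-F_1$. The graph $A\sqcup W$ does not split, because the group containing $A$ can contain nothing else. Hence $F=A\sqcup W$ and $|F|\le2k+1$.

If instead all components have fewer than $k$ vertices, then no set of $2k+1$ vertices splits, since one group would be disconnected with more than $k$ vertices. Again $|F|\le2k+1$.

For (c), let $\mathcal H$ consist of $H_2$ and a fat vertex with $k$ pairwise nonadjacent slim neighbours. By (C), $K_{1,2k+1}$ is minimal forbidden. Next, attach $k+1$ leaves to the end $x$ of a path $xyz$. This tree has $k+4$ vertices, is not a cone, and has no cover by (F1). After deleting one of the attached leaves, it is covered by $\{x,y\}$, $\{y,z\}$ and one further bag. Deleting any other vertex leaves a union of stars, each with at most $k+2\le2k$ leaves. So the tree is minimal forbidden. ∎

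**Example.** For Taniguchi's family, the only minimal forbidden graph with more than 7 vertices is $K_1\vee(K_1\sqcup K_3\sqcup K_3)$. Here the disconnected members of $\mathcal P$ are $2K_1$ and $K_1\sqcup K_2$, so $5K_1$, $3K_2$ and $K_3\sqcup3K_1$ do not split. The 7-vertex graph $F$ contains none of these, so it has a component of order at least 3. Thus $F=A\sqcup W$ as above, with $W$ a disconnected bad 4-set. This forces $W=K_1\sqcup K_3$ and $A=K_3$. The computer search in [13] likewise found exactly one graph of order 8.

## 4. Local rules for the Woo–Neumaier family

From now on $H_2\in\mathcal H\subseteq\{H_1,\dots,H_9\}$, and "system" means $\mathcal H$-system. In Sections 4, 6 and 7, graphs may be infinite.

The special pairs of a piece form either a path on at most three vertices or a 4-cycle with exactly one negative pair. The latter is the square. We write $(x;y,z)$ for a wedge with positive pairs $xy,xz$, and call $x$ its *tip*. If $Q$ is the bag of $y,z$, then $N[y]=N[z]=Q\cup\{x\}$. A triangle with two positive edges is always a wedge. A *bag triangle* is a triangle contained in a bag.

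**Lemma 5.** Every system has the following properties.

**(W1)** The bag of a negative pair contains all its common neighbours. A vertex adjacent to exactly one vertex of the pair lies in the piece of the pair.

**(W2)** A positive pair has at most two common neighbours: at most one lying in both their bags, and at most one completing a wedge. If both exist, they are adjacent.

**(W3)** If an edge $uv$ in a bag $Q$ has two common neighbours $y,z\notin Q$, then $(u;y,z)$ or $(v;y,z)$ is a wedge.

**(W4)** If the non-edge of a diamond is negative, both its triangles are bag triangles. Otherwise exactly one is.

**(W5)** A $K_4$ containing no wedge lies in a bag. If it consists of a wedge $(x;y,z)$ and a vertex $q$, then $q$ lies in the bags of both $x$ and $y$, and $yzq$ is its only bag triangle.

**(W6)** Let $y,z$ be distinct vertices of a bag $Q$ with $N[y]=N[z]$. If $b\notin Q$ is a neighbour of $y$ of degree at least 4, then $(b;y,z)$ is a wedge.

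*Proof.* (W1) and (W2) hold because vertices in special pairs are single, special pairs form no triangle, and two bags share at most one vertex.

For (W3), if $u,v$ are both double, a common neighbour outside $Q$ lies in both their other bags. If both are single, it completes a wedge. In either case it is unique. So we may assume that $u$ is single and $v$ is double. Then $uy,uz$ are positive, and $y,z$ lie in the other bag of $v$. The pair $yz$ cannot be special, so it is an edge.

(W4) follows from (W1)–(W3).

For (W5), a $K_4$ without a wedge has no positive edge, by (W2). By (W3), each of its edges lies in one of its bag triangles. So it has two bag triangles, and these lie in the same bag. The second assertion holds because $q$ is outside the piece $\{x,y,z\}$.

For (W6), suppose instead that $by$, say, lies in a bag $Q_1$. All vertices of $Q_1\setminus\{y\}$ are common neighbours of $y,z$ outside $Q$. If there are at least two, (W3) gives $|Q_1|=3$ and $\deg b=3$. So $Q_1=\{b,y\}$. Likewise, a bag containing $bz$ must equal $\{b,z\}$. Hence $\deg b=2$ if $bz$ lies in a bag, and $\deg b\le3$ if $bz$ is positive. Each case is a contradiction. ∎

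## 5. Proof of Theorem 2

If $\mathcal H\subseteq\{H_1,\dots,H_5\}$, we may discard $H_4$ by Lemma 4 and apply Theorem 1.

Otherwise, let $n\ge4$ and start from the odd cycle
$$x_1s_1x_2s_2\cdots s_{n-1}x_nx_1.$$
If $\mathcal H$ contains the wedge, let $G_n$ be the graph $D_n$ obtained by replacing each $x_i$ with two adjacent vertices $x_i,x_i'$ having the same closed neighbourhood.

If $\mathcal H$ does not contain the wedge, let $G_n$ be the graph $U_n$ obtained by attaching a leaf $\ell_i$ to each $x_i$. In this case, if $\mathcal H$ contains the square, also attach a new leaf to $\ell_1$.

**The graph $D_n$ has no system.** Let $a,b$ be the neighbours of $x_i$ on the original cycle. They are nonadjacent and have degree 4. Four vertices are adjacent to exactly one of them, so $ab$ is not negative by (W1). By (W4), the edge $x_ix_i'$ lies in a bag containing exactly one of $a,b$. By (W6), the other is the tip of a wedge containing $x_i,x_i'$.

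These $n$ wedges are distinct pieces, so they are disjoint. Their tips are therefore $n$ distinct vertices among $s_1,\dots,s_{n-1}$, which is impossible.

**The graph $U_n$ has no system.** First, no piece is a square. The girth is at least 7, so the negative pair of a square has no common neighbour. By (W1), it would consist of two leaves at distance 3. There are no such leaves when $\mathcal H$ contains the square. So every piece has at most three vertices.

Suppose some $x_i$ lies in fewer than two positive pairs. Then two of its neighbours $a,b$ share a bag with it, and we may take $a$ on the cycle. Let $a'$ follow $x_i,a$ on the cycle. If $a'$ were in that bag, the negative pairs $ab,ba',a'x_i$ would give a piece with four vertices. So $aa'$ is positive and $\{b,a,a'\}$ is a piece.

By (W1), $a$ has degree 2. Thus $a$ is an $s$-vertex, and $a'$ is an $x$-vertex whose other two neighbours lie in its bag. Repeat the argument at $a'$, continuing in the same direction. It follows that $x$-vertices and $s$-vertices alternate around the whole cycle, which is false.

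Hence each $x_i$ is the middle vertex of a piece with two positive pairs. At least one end of that piece is on the cycle, and it must be an $s$-vertex. Again we obtain $n$ distinct $s$-vertices, a contradiction.

**Small subgraphs have systems.** Take two copies of the path $x_1s_1\cdots x_ns_n$, join the two copies of $x_1$, and add twins or leaves as above. A subgraph of $G_n$ with fewer than $2n-1$ vertices misses some position of the cycle entirely. So each of its components embeds in this new graph.

Give the new graph one bag consisting of both copies of $x_1$ and their twins, if any. On each half, use the following bags, omitting vertices with index $n+1$.

| Available type | Bags | Nontrivial pieces |
|---|---|---|
| wedge | $\{s_i,x_{i+1},x_{i+1}'\}$ | $\{s_i,x_i,x_i'\}$ |
| rod (also contained in the square) | $\{s_i,x_{i+1}\}$ and $\{\ell_i\}$ | $\{\ell_i,x_i,s_i\}$ |
| hook | $\{x_i,\ell_i,s_i\}$ | $\{\ell_i,s_i,x_{i+1}\}$ |

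Use the first applicable row. In the second row, any extra leaf is put in the bag of $\ell_1$. In each case we obtain an $\mathcal H$-system.

Thus $G_n$ contains a minimal forbidden graph with at least $2n-1$ vertices, for every $n\ge4$. ∎

Since $D_n$ has minimum degree 3, this also proves the last sentence of Theorem 3.

## 6. Uniqueness at minimum degree four

Throughout this section, $G$ has minimum degree at least 4. A single vertex $v$ with bag $Q$, lying in $p$ positive and $m$ negative pairs, satisfies
$$4\le\deg v=|Q|-1+p-m,\qquad p+m\le2.\tag{1}$$
We use the following consequences of (1).

- Always $|Q|\ge3$, and equality forces $p=2$.
- If $m\ge1$, then $|Q|\ge5$, and equality forces $p=m=1$ and $\deg v=4$.
- If $m=2$, then $|Q|\ge7$.

A bag of size at most 2 therefore consists of double vertices, whose other bags have size at least 4. Deleting all such bags only creates pieces of types $H_1$ and $H_4$. So if $G$ has a system, it has a *reduced* one, in which all bags have size at least 3. By (1), in a reduced system every edge lying in a bag lies in a bag triangle.

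Two kinds of local symmetry can move a reduced system. The first permutes vertices with equal open neighbourhoods. Each class of such vertices is finite, since a bag has no three pairwise nonadjacent vertices.

For the second, call $N[u]$ a *domino* with *hub* $u$ if:

- $N(u)$ induces the $2\times3$ grid, and its six vertices have degree 4 in $G$;
- each pair of opposite corners has a common neighbour outside $N[u]$, and these two neighbours are distinct.

The half-turn of the grid, fixing all other vertices, is an automorphism of $G$. Edges inside a domino lie in triangles, and edges leaving it do not. So distinct dominoes are disjoint. No wedge meets a domino, since no two vertices of a domino have equal closed neighbourhoods.

Fix a linear order $<$ on $V(G)$. A reduced system is *normal* if:

**(N1)** whenever $N(x)=N(t)$, $x$ is a tip and $t$ is not, we have $x<t$;

**(N2)** any bag consisting of the hub of a domino and two adjacent corners contains the least corner of that domino.

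**Lemma 6.** Every reduced system is mapped to a normal one by an automorphism of $G$.

*Proof.* Permute each class of vertices with equal neighbourhoods to obtain (N1). A domino has at most one bag of the form in (N2), since its hub has degree 6. Apply the half-turn to every domino where (N2) fails. This does not change the set of tips. ∎

**Theorem 7.** Suppose $G$ has minimum degree at least 4 and every component has more than 10 vertices. Then $(G,<)$ has at most one normal system. Consequently, any two reduced systems differ by an automorphism of $G$.

*Proof.* Let $\mathcal S,\mathcal S'$ be normal systems. Call a pair *disputed* if it is negative in exactly one of them.

**Step 1: the common neighbourhood of a disputed pair has no triangle.**

Let $ab$ be negative in $\mathcal S$, with bag $Q$, but not in $\mathcal S'$. Suppose $a,b$ are complete to a triangle, which lies in $Q$ by (W1). The two resulting copies of $K_4$ cannot both lie in $\mathcal S'$-bags. Say the one containing $a$ does not.

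By (W2), no edge of the triangle is positive in $\mathcal S'$. So by (W5) we may name its vertices $y,z,q$, where $(a;y,z)$ is an $\mathcal S'$-wedge and $q$ has $\mathcal S'$-bags $A\ni a$ and $Y\ni y,z$. Thus
$$N[y]=N[z]=Y\cup\{a\},\qquad N[a]=A\cup\{y,z\},\qquad N[q]=A\cup Y,$$
and $b\in Y$.

Suppose some $r\in A\setminus\{a,q\}$ lies in $Q$. Then $\{y,r,z\}$ is an $\mathcal S$-piece of type $H_5$. Hence $|Q|\ge7$ and $Q=N[y]\cup\{r\}=Y\cup\{a,r\}$. The set $Y\setminus\{y,z,q\}$ has at least two vertices, all nonadjacent to $a$. So it has exactly two, and together with $a$ they form another piece of type $H_5$. In particular, $A\subseteq N[a]\subseteq Q$. Now $Q$ is a component of order 7, which is excluded.

So every vertex of $A\setminus\{a,q\}$ forms an $\mathcal S$-positive pair with $a$. Hence $A=\{a,q,r\}$ and $\deg a=4$, and (1) gives $Q=\{a,b,y,z,q\}$.

No $\mathcal S$-wedge contains $a$, so $qr$ lies in an $\mathcal S$-bag $Q_2\ne Q$. Any $t\in Q_2\setminus\{q,r\}$ lies in $Y$, so $(t;y,z)$ is an $\mathcal S$-wedge by (W6). Therefore $Q_2=\{q,r,t\}$ and $N(t)=\{y,z,q,r\}=N(a)$.

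In $\mathcal S$, the vertex $t$ is a tip and $a$ is not. In $\mathcal S'$, the vertex $a$ is a tip and $t$ is not, because $tb$ is negative. This contradicts (N1).

**Step 2: there is no disputed pair.**

Let $ab$ and $Q$ be as at the start of Step 1. The co-components of $Q$ are copies of $K_1$, $2K_1$ or $K_1\sqcup K_2$. The common neighbourhood of $a,b$ is the union of the co-components not containing them. By (1) it has at least three vertices, so by Step 1 it contains a non-edge $cd$. This pair is also disputed, by (W1).

If some co-component had three vertices, then $|Q|\ge7$ and there would be at least three co-components. One of $ab,cd$ would then violate Step 1. It follows that
$$Q=\{a,b\}\vee\{c,d\}\vee E,$$
where $E$ is $K_1$ or $2K_1$.

Let $u\in E$. Apply (W4) to the four edges from $u$ to $a,b,c,d$. After possibly interchanging $c,d$, we find that $u$ has distinct $\mathcal S'$-bags
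$$A\supseteq\{u,a,c\},\qquad B\supseteq\{u,b,d\}.$$

If $E=2K_1$, then $E$ is disputed too, and the same argument applies to each vertex of the octahedron $Q$. Each is double in $\mathcal S'$, and each of its bags contains a triangle of $Q$. A vertex outside $Q$ with a neighbour in $Q$ would thus have three, giving three $\mathcal S$-positive pairs at one vertex. So $Q$ is a component, which is excluded.

Hence $E=\{u\}$. By (1), each $v\in\{a,b,c,d\}$ has degree 4 and one neighbour $v'$ outside $Q$. The sets $\{a,a',b',b\}$ and $\{c,c',d',d\}$ are distinct $\mathcal S$-squares. Two adjacent vertices among $a,b,c,d$ have $u$ as their only common neighbour. So $ad$ and $bc$ lie in no $\mathcal S'$-bag triangle and are positive in $\mathcal S'$. Up to symmetry there are two cases.

*Case 1: $|A|=|B|=3$.* Then $\deg u=4$. The sets $\{a',a,d,d'\}$ and $\{b',b,c,c'\}$ are $\mathcal S'$-squares, with negative pairs $a'd'$ and $b'c'$. The edge $a'b'$ joins different pieces, so $a',b',c',d'$ lie in one $\mathcal S'$-bag $Q^*$, and $|Q^*|\ge5$.

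Any further vertex $u^*\in Q^*$ is adjacent to $a'$ and $b'$. By (W2) for $\mathcal S$, it is unique and lies in the $\mathcal S$-bags of both. So $|Q^*|=5$, and $a',b',c',d'$ have degree 4. By (1), the $\mathcal S$-bags of $a',b'$ have size 3, so $\deg u^*=4$. Thus $Q\cup Q^*$ is a component of order 10, which is excluded.

*Case 2: $|A|>3$.* Every vertex of $A\setminus\{u,a,c\}$ is nonadjacent to $a$ or $c$. Each of $a,c$ lies in at most one $\mathcal S'$-negative pair. With (1), this gives $A=\{u,a,c,a',c'\}$, with negative pairs $ac'$ and $ca'$.

By (1), each of $a',c'$ has degree 4 and has $p=m=1$ in $\mathcal S'$. In particular $a'\sim c'$. The $\mathcal S'$-piece containing $c',a,d$ is therefore a square, so $d$ lies in two positive pairs. Hence $B=\{u,b,d\}$.

Now $N(u)$ is the grid with rows $a',a,d$ and $c',c,b$. Its pairs of opposite corners have the outside neighbours $b'$ and $d'$. So $N[u]$ is a domino. The $\mathcal S$-bags of $u$ are $Q$ and $\{u,a',c'\}$, while $\{u,b,d\}$ is an $\mathcal S'$-bag. This contradicts (N2).

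**Step 3: the systems have the same wedges, with the same tips.**

Suppose $(x;y,z)$ is a wedge of $\mathcal S$ but not of $\mathcal S'$. Let $Q$ be the $\mathcal S$-bag of $y,z$, so that $|Q|=\deg y\ge4$. By (W2), $yz$ lies in an $\mathcal S'$-bag $Q'$. By (W6), $x\in Q'$.

The vertex $x$ has at most one neighbour in $Q\setminus\{y,z\}$, since such a neighbour also lies in the $\mathcal S$-bag of $x$. A non-neighbour $t\in Q$ of $x$ is outside $Q'$ by Step 2. So $(t;y,z)$ is an $\mathcal S'$-wedge by (W6), and $t$ is unique. Hence
$$Q=\{y,z,t,q\},\qquad Q'=\{y,z,x,q\},$$
with $q$ adjacent to both $x$ and $t$. Applying (W5) in each system gives
$$N(x)=N[q]\setminus\{x,t\}=N(t).$$

If $t$ were the tip of an $\mathcal S$-wedge $(t;y',z')$, the $\mathcal S$-bag of $x$ would be $\{x,q,y',z'\}$. The seven named vertices would then form a component. So $t$ is not an $\mathcal S$-tip, and (N1) gives $x<t$. By symmetry $t<x$, a contradiction.

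**Step 4: the systems have the same bag triangles.**

Call a triangle *disputed* if it is a bag triangle in exactly one system. By Step 3 and (W5), it is not a wedge and lies in no $K_4$. So it forms a diamond with any other triangle sharing an edge. By Step 2 and (W4), that other triangle is also disputed, and is a bag triangle in the opposite system. Consequently, an edge of a disputed triangle lies in at most two triangles.

Let $vab$ be disputed, and say it is not an $\mathcal S$-bag triangle. It has at most one positive edge, so we may assume that $va,vb$ lie in distinct $\mathcal S$-bags $A,B$. Then $a$ has at most one neighbour in $A\setminus\{v\}$. By (1), $a$ is in no negative pair, so $|A|=3$. Likewise $b$ is in no negative pair and $|B|=3$.

Suppose $ab$ is positive in $\mathcal S$. By (1), its piece is a square with positive path $a'abb'$ and negative pair $a'b'$. By Step 2, $a'b'$ is also negative in $\mathcal S'$. By (W1), its $\mathcal S'$-piece contains $a,b$, so it is the same square. Thus $ab$ is positive in $\mathcal S'$, contradicting that $vab$ is an $\mathcal S'$-bag triangle.

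So all three edges of $vab$ lie in $\mathcal S$-bags, and the argument above shows that all three bags have size 3. Hence every vertex of a disputed triangle has degree 4, and each edge of the triangle lies in exactly two triangles, both disputed.

The neighbourhood of such a vertex is therefore an induced 4-cycle, all of whose vertices again lie in disputed triangles. A connected graph in which every neighbourhood is a 4-cycle is the octahedron. Indeed, fix a vertex $v$. Each neighbour of $v$ has one neighbour outside $N[v]$, and consecutive neighbours of $v$ have the same one. This component is excluded, so there is no disputed triangle.

**Step 5: the bags agree.**

The positive pairs are the edges in no bag triangle, so the two systems have the same special pairs. The bag of a vertex in a negative pair is determined by its neighbours and its special pairs. Hence the bags that are not cliques agree. Every remaining bag consists of any one of its edges $uv$ and all $w$ for which $uvw$ is a bag triangle. So $\mathcal S=\mathcal S'$.

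The last assertion of the theorem follows from Lemma 6. ∎

## 7. Proof of Theorem 3

We use two standard theorems of first-order logic [2].

- *Compactness.* If a sentence follows from a set of sentences, it follows from a finite subset. Equivalently, a finitely satisfiable set of sentences is satisfiable.
- *Beth's definability theorem.* Let $\theta(R)$ be a sentence with an additional relation symbol $R$. Suppose that on each structure, finite or infinite, at most one relation $R$ satisfies $\theta$. Then some formula $\varphi$ not involving $R$ defines $R$ in every model of $\theta$.

Let $\Gamma$ consist of the sentences "there is no subgraph isomorphic to $F$", one for each minimal forbidden graph $F$ of $L(\mathcal H)$.

Every graph $G$ satisfying $\Gamma$ has a system. To see this, note that pieces have at most four vertices, so the axioms of a system are first-order statements about vertices, bags and incidence. Add a constant for each vertex of $G$, and sentences recording their distinctness, adjacencies and non-adjacencies. By Lemma 4, the resulting set of sentences is finitely satisfiable. So $G$ is a subgraph of a graph with a system, and we restrict that system to $G$.

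Now work in the language of adjacency and $<$. Let $\alpha$ say that the structure is a linearly ordered graph of minimum degree at least 4 in which every vertex lies in a connected subgraph on 11 vertices.

Encode a reduced system by the ternary relation $R(u,v,w)$ meaning "$u,v,w$ are distinct and lie in a common bag". Its bags are exactly the sets
$$\{u,v\}\cup\{w:R(u,v,w)\}$$
that have at least three elements. So quantification over bags can be replaced by quantification over pairs of vertices. Each condition defining a normal system involves boundedly many vertices and bags. Hence there is a sentence $\beta(R)$ saying that $R$ encodes a normal system.

By Theorem 7, Beth's theorem applies to $\alpha\wedge\beta(R)$ and gives a formula $\varphi$. Let $\sigma$ be the sentence obtained by substituting $\varphi$ for $R$ in $\beta$. By Lemma 6 and the reduction preceding it, a model of $\alpha$ has a system if and only if it satisfies $\sigma$.

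Thus $\sigma$ follows from $\Gamma\cup\{\alpha\}$. By compactness, it follows from $\Gamma_0\cup\{\alpha\}$ for some finite $\Gamma_0\subseteq\Gamma$. Choose $N\ge10$ at least as large as the order of every graph occurring in $\Gamma_0$.

Let $G$ be a finite graph of minimum degree at least 4 whose subgraphs on at most $N$ vertices all lie in $L(\mathcal H)$. Its components with at most 10 vertices have systems by assumption. Every other component, with any linear order, satisfies $\Gamma_0\cup\{\alpha\}$. It therefore satisfies $\sigma$ and has a system. Hence $G\in L(\mathcal H)$ by Lemma 4.

The converse is trivial, and sharpness was proved in Section 5. ∎
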